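\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage[letterpaper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1}\par}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A Short Proof of the Sharp Decay Threshold]{A Short Proof of the Sharp Decay Threshold for Wave Kinetic Equations with Power-Law Dispersion}
\author{Claude}
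\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Zhu's theorem on four-wave kinetic equations in $\R^3$ with dispersion $|p|^a$ and kernel exponent $\beta$. The theorem places the threshold for local well-posedness in weighted $L^\infty$ at the decay rate
$$s_c=4\beta+3-\frac a2,$$
and our proof includes all endpoints. An exact formula for the distribution of the wave numbers reduces every estimate but one to a geometric series. The remaining one is a single gain-loss cancellation. For ill-posedness we use radial data whose zeros survive perturbation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background of the Problem}
\ \par
The four-wave kinetic equation governs the spectrum of a weakly nonlinear random wave field. For the cubic Schr\"odinger equation it was justified by Deng and Hani \cite{DH}. Its equilibria and cascade spectra decay polynomially, so it is natural to ask how much polynomial decay the Cauchy problem requires.

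Escobedo and Vel\'azquez \cite{EV} developed the isotropic theory for quadratic dispersion, and Staffilani and Tran \cite{ST} treated isotropic solutions for a class of convex dispersion laws. Without isotropy, Germain, Ionescu and Tran \cite{GIT} proved local well-posedness for decay rates $s>2$ and a constant kernel; see also \cite{AL2}. For quadratic dispersion and growing kernels, Ampatzoglou and L\'eger \cite{AL} found the well-posedness threshold $\beta=1/4$, and Luo and Liu \cite{LL} found the same threshold for condensation. For water waves, Deng, Ionescu and Pusateri \cite{DIP} handle the growth of the kernel by energy estimates.

Zhu \cite{Zhu} determined the sharp range of local well-posedness for all dispersion laws $|p|^a$ with $1\le a\le5$. That paper is the closest to ours and contains the only proof known to us. Our aim is to give a simpler one.

\subsection{The Model}
\ \par
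Fix $1\le a\le5$, $0\le\beta\le1$ and $s\ge0$. Put $\omega(p)\triangleq|p|^a$ and $K\triangleq(|p||p_1||p_2||p_3|)^{2\beta}$. With $f=f(p)$ and $f_i=f(p_i)$, the problem is
\begin{equation}\label{eq}
\partial_tf=\cC[f],\qquad f(0)=f_0,
\end{equation}
where
\begin{equation}\label{coll}
\begin{aligned}
\cC[f](p)\triangleq\lim_{R\to\infty}\iiint_{|p_1|\le R}&K\,\big(f_1f_2f_3+ff_2f_3-ff_1f_2-ff_1f_3\big)\,\delta(p+p_1-p_2-p_3)\\
&\times\delta\big(\omega(p)+\omega(p_1)-\omega(p_2)-\omega(p_3)\big)\,dp_1dp_2dp_3.
\end{aligned}
\end{equation}
This is the usual collision integral whenever the latter converges absolutely. The limit is needed because, for $a\le2$, the individual terms can diverge in part of the well-posedness range (Remark \ref{rem:div}).

We work in the space $L^\infty_s$ of continuous functions $f:\R^3\to\R$ with
$$\|f\|\triangleq\sup_p\,\ang p^s|f(p)|<\infty,\qquad \ang p\triangleq(1+|p|^2)^{1/2}.$$

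\subsection{Main Results}
\ \par
With $s_c\triangleq4\beta+3-\frac a2$, the two hypotheses of \cite{Zhu} are
\begin{enumerate}[label=(H\arabic*),itemsep=3pt]
\item $s>s_c$ and $0\le\beta\le\frac{a-1}4$;
\item $s=s_c$ and $0<\beta<\frac{a-1}4$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 1.1]{Zhu}}]\label{main}
Under (H1) or (H2), the problem \eqref{eq} is locally well-posed in $L^\infty_s$. In every other case there are data in $L^\infty_s$, of any prescribed positive norm, which admit no strong solution on any time interval.
\end{theorem}

Theorems \ref{lwp} and \ref{ill} give the two halves in detail. No result of \cite{Zhu} is used in their proofs.

\subsubsection{First Reduction}
\ \par
Write $r_0=|p|$ and $r_i=|p_i|$. The integrand of \eqref{coll} is symmetric in $p_2,p_3$, so we may use the measure
$$d\mu_p\triangleq2\cdot\one_{r_2\le r_3}\,\delta(p+p_1-p_2-p_3)\,\delta(r_0^a+r_1^a-r_2^a-r_3^a)\,dp_1dp_2dp_3.$$
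For a bounded interval $I$, define
\begin{equation}\label{TI}
\cT_I(f,g,h)(p)\triangleq\int_{r_1\in I}K\,\big[(f_2-f)\,g_1h_3+f\,g_2\,(h_3-h_1)\big]\,d\mu_p,
\end{equation}
and let $\cT\triangleq\lim_{R\to\infty}\cT_{(0,R]}$. Then $\cC[f]=\cT(f,f,f)$. We use the exponents
$$b\triangleq2\beta,\qquad\gamma\triangleq2b+1-a,\qquad\kappa\triangleq b+\tfrac52-s,$$
which satisfy $\gamma=4(\beta-\frac{a-1}4)$ and $\gamma+2\kappa=2(s_c-s)$. Both halves of the theorem are governed by the following sum over $N\in\{1,2,4,\dots\}$:
\begin{equation}\label{Theta}
\Theta(P)\triangleq P^\gamma\sum_{N\le P}N^{2\kappa}\sim
\begin{cases}
P^\gamma,&\kappa<0,\\
P^\gamma\log(2P),&\kappa=0,\\
P^{\gamma+2\kappa},&\kappa>0,
\end{cases}
\qquad P\ge1.
\end{equation}
It is bounded if $\gamma\le0$ and $\gamma+2\kappa\le0$ with at least one strict inequality, and it tends to infinity otherwise. Hence exactly one of the following holds:
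\begin{enumerate}[label=(\Alph*),itemsep=3pt]
\item (H1) or (H2) is satisfied, and then $\Theta$ is bounded;
\item $\Theta(P)\to\infty$ as $P\to\infty$;
\item $\beta=0$, $s=s_c$ and $a>1$.
\end{enumerate}
We will show that the limit defining $\cT$ exists as soon as
\begin{equation}\label{conv}
\max(\gamma+\kappa,\ \gamma+2\kappa)<b.
\end{equation}
This holds in case (A). Indeed, $\gamma+2\kappa<b$ is immediate, and $\gamma+\kappa$ is negative because it is the mean of $\gamma$ and $\gamma+2\kappa$. Note also that \eqref{conv} implies $2s>3b+6-a\ge1$.

\subsubsection{Outline of the Proof}
\ \par
The weights are radial. So any estimate that takes absolute values needs only the distribution of $(r_1,r_2)$ under $\mu_p$, and this has an explicit density (Lemma \ref{measure}). The density is the classical isotropic kernel \cite{EV,ST,AL}, and its usefulness for $L^\infty_s$ bounds when $a=2$ was noted in \cite[Section 3]{GIT}. Here it replaces the parametrization of the resonant manifold in \cite{Zhu}, together with the accompanying case analysis in $a$, $s$, the angles and the ratio $(r_0^a+r_1^a)/|p+p_1|^a$.

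Combining this formula with one cancellation estimate, we prove that \eqref{conv} implies
$$\ang p^s|\cT(f,g,h)(p)|\lesssim\Theta(\ang p)\,\|f\|\|g\|\|h\|.$$
This settles (A). The same formula gives a matching lower bound, which settles (B) at once, including its logarithmic endpoint. In case (C) it shows that the limit in \eqref{coll} can fail to exist.

\subsection{Challenges}
\ \par
The first challenge is the term $fg_2(h_3-h_1)$ when $p_1,p_3$ are much larger than $p,p_2$, since $h$ has no smoothness. We follow Zhu in viewing this term as a difference of integrals over two nearby surfaces and in seeking a square-root gain in $L^2$. We prove the gain for arbitrary bounded inputs, uniformly in $p$, and without spherical harmonics. For $a>1$ we use the standard $TT^*$ argument for oscillatory integrals \cite{Ho}, in the spirit of Lions' smoothing estimate for the Boltzmann gain term \cite{Li}. For $a=1$, parabolic coordinates turn the two integrals into circular means in the plane. The Bessel bound used there is the flat analogue of the Legendre bound in \cite[Section 6]{Zhu}.

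The second challenge is to keep the loss term from offsetting the gain in the ill-posedness proof. As in \cite{Zhu}, we evaluate the operator where the function vanishes, and the growth comes from $r_1\sim r_2\lesssim r_0\sim r_3$. As in \cite{AL}, our datum is radial and oscillates. We also let it change sign. Then every nearby function has zeros too, and at those zeros there is no loss term to estimate.

\subsection{Notations}
\ \par
Constants in $\lesssim$, $\sim$ and $O(\cdot)$ depend only on $a,\beta,s$. We always write $P\triangleq\ang p$. Except in Lemma \ref{cancel} and its proof, $N$ and $L$ range over $\{1,2,4,\dots\}$. We put $I_1\triangleq(0,1]$ and $I_N\triangleq(N/2,N]$ for $N\ge2$. The \emph{block} $(N,L)$ is the set $\{r_1\in I_N,\ r_2\in I_L\}$.

\subsection{Plan of the Article}
\ \par
Chapters 2 and 3 estimate $\cT$ for $r_1\lesssim P$ and for $r_1\gg P$. Chapter 4 deduces local well-posedness, and Chapter 5 proves ill-posedness. Chapter 6 contains the proof of the cancellation estimate.

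\section{LWP Proof Part I -- small-$|p_1|$ regime}

\subsection{The Resonant Measure}
\ \par
Let $\rho\triangleq p+p_1$. Describe $p_2$ by $r_2=|p_2|$, $r_3=|\rho-p_2|$ and its angle $\varphi$ around the axis $\R\rho$. In these bipolar coordinates $dp_2=|\rho|^{-1}r_2r_3\,dr_2dr_3d\varphi$. Integrating out $r_3$ gives
\begin{equation}\label{mu}
d\mu_p=\frac{2r_2r_3^{2-a}}{a|\rho|}\,\one_{0\le r_3-r_2\le|\rho|\le r_2+r_3}\,d\varphi\,dr_2\,d\rho,\qquad r_3=(r_0^a+r_1^a-r_2^a)^{1/a}.
\end{equation}
In the degenerate case $a=1$, $p=0$, we take \eqref{mu} as the definition; by part (i) below, this is the extension by continuity.

\begin{lemma}\label{measure}
\begin{enumerate}[label=(\roman*)]
\item If $\Psi(p,p_1,p_2,p_3)$ is continuous and $R<\infty$, then $\int_{r_1\le R}\Psi\,d\mu_p$ is finite and continuous in $p\in\R^3$.
\item For $p\ne0$, the image of $\mu_p$ under $(r_1,r_2)$ has density
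\begin{equation}\label{radial}
\frac{16\pi^2}{a}\,\frac{\min(r_0,r_1,r_2)}{r_0}\,r_1r_2r_3^{2-a}\qquad\text{on }\{2r_2^a\le r_0^a+r_1^a\}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Along a curve $x^a+y^a=\mathrm{const}$ with $0\le x\le y$, we have $dy/dx=-(x/y)^{a-1}$. So $y-x$ decreases strictly with $x$, while $x+y$ increases strictly if $a>1$ and is constant if $a=1$.

(i) For bounded $p$ and $r_1\le R$ we have $|\rho|+r_2\le3r_3$, and $r_3$ is bounded. Since $a\le5$, the density in \eqref{mu} is at most a constant times $|\rho|^{-1}(|\rho|+r_2)^{-2}$, which is locally integrable. By the monotonicity above, each inequality defining the domain is an equality only on a null set of $(\rho,r_2)$. The one exception is $|\rho|\le r_2+r_3$ when $a=1$, which holds automatically. Dominated convergence now applies.

(ii) Bipolar coordinates for $p_1$ give $d\rho=r_0^{-1}r_1|\rho|\,dr_1\,d|\rho|\,d\varphi_1$. The variable $|\rho|$ runs over
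$$\big[\,|r_0-r_1|,\ r_0+r_1\big]\cap\big[r_3-r_2,\ r_2+r_3\big].$$
By the same monotonicity these intervals are nested, and the inner one belongs to the pair containing the smallest $r_i$. Its length is $2\min(r_0,r_1,r_2)$. Integrating in $|\rho|,\varphi,\varphi_1$ gives \eqref{radial}.
\end{proof}

On the support of $\mu_p$ we have $r_2\le\max(r_0,r_1)\sim r_3$. Thus the block $(N,L)$ is empty unless $L<2\max(P,N)$, and on it
\begin{equation}\label{sizes}
\ang{p_1}\sim N,\qquad\ang{p_2}\sim L,\qquad\ang{p_3}\sim\max(P,N).
\end{equation}

\begin{cor}\label{block}
Let $p\ne0$ and
$$W(N,L)\triangleq P^{b-1}\min(P,N,L)\,(NL)^{b+2}\max(P,N)^{b+2-a}.$$
The image of $K\mu_p$ under $(r_1,r_2)$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Its mass on $I_N\times I_L$ is $\lesssim W(N,L)$.
\item If $|p|\ge1$ or $N\ge2$, its density on $I_N\times I_L$ is $\lesssim W(N,L)/(NL)$.
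\item If $|p|\ge1$ and $L\le\frac14\max(P,N)$, its density on $(\frac N2,N]\times(\frac L2,L]$ is $\sim W(N,L)/(NL)$.
\end{enumerate}
\end{cor}

\begin{proof}
The density is a constant times $r_0^{b-1}\min(r_0,r_1,r_2)(r_1r_2)^{b+1}r_3^{b+2-a}$. We always have
$$r_0^{b-1}\min(r_0,r_1,r_2)\lesssim P^{b-1}\min(P,N,L),$$
and in (ii) we have $r_3\sim\max(P,N)$. This proves (ii). In (iii) all these bounds are two-sided, and the rectangle lies in the domain of \eqref{radial} because $2r_2\le\max(r_0,r_1)$. Part (i) follows from (ii) unless $|p|<1$ and $N=1$. In that case $L=1$ and $W\sim1$, so Lemma \ref{measure}(i) suffices.
\end{proof}

\subsection{The Direct Estimate}
\ \par
Let $C_0=C_0(a)\ge100$ be the constant of Lemma \ref{cancel} below. Until the end of Chapter 3 we assume $\|f\|,\|g\|,\|h\|\le1$.

\begin{prop}\label{near}
For $p\ne0$ we have $\displaystyle P^s\sum_{N\le C_0P}|\cT_{I_N}(f,g,h)(p)|\lesssim\Theta(P)$.
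\end{prop}

\begin{proof}
By \eqref{sizes}, each of the four monomials in \eqref{TI} is $O((PNL)^{-s})$ on the block $(N,L)$. By Corollary \ref{block}(i), the left side is therefore at most a constant times
$$\sum_{N,L\lesssim P}\frac{W(N,L)}{(NL)^{s}}\lesssim P^\gamma\sum_{N,L\lesssim P}(NL)^\kappa\left(\frac{\min(N,L)}{\max(N,L)}\right)^{1/2}\lesssim\Theta(P).$$
The last step uses $2(NL)^\kappa\le N^{2\kappa}+L^{2\kappa}$.
\end{proof}

\section{LWP Proof Part II -- large-$|p_1|$ regime}

\subsection{The Estimate on One Shell}
\ \par
Let $\ell(x)\triangleq1$ if $a>1$, and $\ell(x)\triangleq\log x$ if $a=1$. The next lemma, proved in Chapter 6, is the only cancellation we need.

\begin{lemma}[Cancellation Estimate]\label{cancel}
There is $C_0=C_0(a)\ge100$ with the following property. Let $p\ne0$, $L>0$ and $N\ge C_0\max(|p|,L)$. Let $F,G$ be Borel functions with $|F(y)|\le\one_{N/2\le|y|\le N}$ and $|G(z)|\le\one_{|z|\le L}$. Then
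$$\left|\int G(p_2)\big(F(p_3)-F(p_1)\big)\,d\mu_p\right|\lesssim N^{\frac72-a}L^{\frac52}\,\ell(N/L).$$
\end{lemma}

\begin{prop}\label{shell}
Let $s\ge\frac12$, $p\ne0$ and $N>C_0P$. For every interval $I\subset I_N$,
$$P^s|\cT_I(f,g,h)(p)|\lesssim\ell(N)\sum_{L\le N}X(N,L),\qquad X(N,L)\triangleq P^bN^{\gamma+\kappa-b}L^\kappa.$$
\end{prop}

\begin{proof}
Fix $L\le N$, restrict to $r_2\in I_L$, and put $M\triangleq\max(P,L)$. The definitions give
\begin{equation}\label{WX}
\frac{W(N,L)}{(NL)^s}=X(N,L)\,\frac{\sqrt{NL}}M\qquad\text{whenever }P,L\le N.
\end{equation}
So any part of the bracket in \eqref{TI} of size
\begin{equation}\label{good}
O\big((PNL)^{-s}(M/N)^{1/2}\big)
\end{equation}
contributes $O(X(N,L))$ to $P^s\cT_I$. The term $(f_2-f)g_1h_3$ is of this size, since $s\ge\frac12$ and
$$N^{-2s}\min(P,L)^{-s}=(PNL)^{-s}(M/N)^s.$$
The term $fg_2(h_3-h_1)$ is also of this size if $L>N/C_0$, since then $M\sim N$.

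It remains to treat $fg_2(h_3-h_1)$ for $L\le N/C_0$. Set
$$F(y)\triangleq\one_I(|y|)\,|y|^{2b}h(y),\qquad G(z)\triangleq\one_{I_L}(|z|)\,|z|^bg(z).$$
The integrand, including $K$ and the cutoffs, equals $r_0^bf(p)\,G(p_2)\big(F(p_3)-F(p_1)+e\big)$, where
$$e\triangleq\one_I(r_1)(r_1r_3)^b(h_3-h_1)-F(p_3)+F(p_1).$$
By Lemma \ref{cancel}, the difference $F(p_3)-F(p_1)$ contributes at most a constant times
$$P^b\,L^{b-s}\,N^{2b-s}\,N^{\frac72-a}L^{\frac52}\,\ell(N)=\ell(N)\,X(N,L).$$

For the error $e$, note that $|r_1-r_3|\le|p_2-p|\le2M\le N/50$. If $r_1$ is farther than $2M$ from the endpoints of $I$, then $\one_I(r_1)=\one_I(r_3)$, and so $|e|\lesssim\one_I(r_1)N^{2b-s}M/N$. The other values of $r_1$ fill two intervals of length $4M$, on which $|e|\lesssim N^{2b-s}$. By Corollary \ref{block}(ii), applied to $I_N$ and its two neighbors, these intervals carry $K\mu_p$-mass $O(W(N,L)M/N)$. In both cases we gain $M/N$, which is better than \eqref{good} requires.
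\end{proof}

\subsection{Conclusion}

\begin{prop}\label{tri}
Assume \eqref{conv}. Then $\cT(f,g,h)$ exists at every point, is continuous, and satisfies $P^s|\cT(f,g,h)(p)|\lesssim\Theta(P)$.
\end{prop}

\begin{proof}
Recall that \eqref{conv} implies $s>\frac12$. If $a=1$, then $\gamma=2b$ and \eqref{conv} forces $\kappa<0$. Summing geometric series, we find
$$\sum_{N>C_0P}\ell(N)\sum_{L\le N}X(N,L)\lesssim
\begin{cases}
P^{\gamma+\kappa}\log(2P),&\kappa<0,\\
P^\gamma\log(2P),&\kappa=0,\\
P^{\gamma+2\kappa},&\kappa>0.
\end{cases}$$
This is $O(\Theta(P))$, and the tails of the series tend to zero uniformly for bounded $P$. By Propositions \ref{near} and \ref{shell}, the functions $\cT_{(0,R]}(f,g,h)$ are thus uniformly Cauchy as $R\to\infty$ on bounded subsets of $\R^3\setminus\{0\}$, and their limit obeys the stated bound. They are continuous by Lemma \ref{measure}(i), so both facts extend to $p=0$ and the limit is continuous.
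\end{proof}

\begin{remark}\label{rem:div}
For $|p|\ge1$, Corollary \ref{block}(iii) with $L=1$ shows that $\int K\ang{p_1}^{-s}\ang{p_2}^{-s}d\mu_p=\infty$ if $s\le4\beta+4-a$. For $a\le2$ this range meets case (A), so some cancellation is unavoidable.
\end{remark}

\section{Proof of Local Well-posedness}

\begin{definition}
A \emph{strong solution} of \eqref{eq} on $[0,T]$ is a function $f\in C([0,T];L^\infty_s)$ such that
\begin{equation}\label{duhamel}
f(t)=f_0+\int_0^t\cC[f(\tau)]\,d\tau,\qquad0\le t\le T.
\end{equation}
The integral is taken in $L^\infty_s$; in particular, $\cC[f(\tau)]\in L^\infty_s$ for almost every $\tau$.
\end{definition}

\begin{theorem}\label{lwp}
Assume (H1) or (H2). For each $B>0$ there is $T\gtrsim B^{-2}$ such that every $f_0\in L^\infty_s$ with $\|f_0\|\le B$ has a unique strong solution on $[0,T]$. It satisfies $\|f(t)\|\le2B$, and the map $f_0\mapsto f$ is Lipschitz with values in $C^1([0,T];L^\infty_s)$.
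\end{theorem}

\begin{proof}
Here \eqref{conv} holds and $\Theta$ is bounded. By Proposition \ref{tri}, $\cT:(L^\infty_s)^3\to L^\infty_s$ is trilinear and bounded, with norm at most $C_1$, say. For $\|f\|,\|g\|\le2B$ we get
$$\|\cC[f]\|\le8C_1B^3,\qquad\|\cC[f]-\cC[g]\|\le12C_1B^2\|f-g\|.$$
Take $T=(24C_1B^2)^{-1}$. The right side of \eqref{duhamel} maps the closed ball of radius $2B$ in $C([0,T];L^\infty_s)$ to itself with Lipschitz constant $\frac12$. Its fixed point is a Lipschitz function of $f_0$, and hence so is $\partial_tf=\cC[f]\in C([0,T];L^\infty_s)$. Gronwall's inequality gives uniqueness among all strong solutions.
\end{proof}

\section{Proof of Ill-posedness}

Part (i) below completes the proof of Theorem \ref{main}. Part (ii) shows that the conclusion persists if \eqref{duhamel} is read pointwise, with the gain and loss terms taken as separate integrals.

\begin{theorem}\label{ill}
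Assume that neither (H1) nor (H2) holds.
\begin{enumerate}[label=(\roman*),itemsep=3pt]
\item There is a nonempty open set $\mathcal O\subset L^\infty_s$, invariant under multiplication by positive constants, such that $\cC[f]$ does not define an element of $L^\infty_s$ for any $f\in\mathcal O$. Consequently no $f_0\in\mathcal O$ has a strong solution, for any $T>0$.
\item There is a datum $f_0\ge0$, of any prescribed positive norm, with the following property. For no $T>0$ is there $f\in C([0,T];L^\infty_s)$ such that, at every $p$, the four terms of \eqref{coll} converge absolutely for almost every time and \eqref{duhamel} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
\step{Step 1. A lower bound at zeros.}
Let $w(q)\triangleq\ang q^{-s}$, $0<\eps<\frac12$, and $E\triangleq\{q\in\R^3:\operatorname{dist}(|q|^a,\mathbb Z)<\eps\}$. Suppose that $f\in L^\infty_s$ satisfies
\begin{equation}\label{class}
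|f|\le\tfrac32w\ \text{ on }\R^3,\qquad f\ge\tfrac12w\ \text{ outside }E.
\end{equation}
We claim that, if $\eps=\eps(a,\beta,s)$ is small enough, then
\begin{equation}\label{lower}
P^s\,\cT_{(0,R]}(f,f,f)(p)\gtrsim\Theta(P)\qquad\text{whenever }f(p)=0,\ |p|\ge4,\ R\ge P\text{ is dyadic}.
\end{equation}

First, for every $c\in\R$,
$$\big|\{r\in I_N:\operatorname{dist}(r^a+c,\mathbb Z)<\eps\}\big|\lesssim\eps^{1/a}N.$$
Indeed, for $N=1$ this set consists of at most two intervals of length at most $(2\eps)^{1/a}$. For $N\ge2$ it consists of $O(N^a)$ intervals of length $O(\eps N^{1-a})$.

Call $(r_1,r_2)$ \emph{bad} if one of $p_1,p_2,p_3$ lies in $E$. Since $r_3^a=r_1^a+(r_0^a-r_2^a)$, Fubini's theorem shows that the bad part of $I_N\times I_L$ has area $O(\eps^{1/a}NL)$.

When $f(p)=0$, the bracket in \eqref{TI} reduces to
$$f_1f_2f_3\ge\big(\tfrac18-4\cdot\one_{\rm bad}\big)w_1w_2w_3.$$
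Put $Y(N,L)\triangleq W(N,L)\big(NL\max(P,N)\big)^{-s}$. By Corollary \ref{block}, there are $c,C>0$ independent of $\eps$ such that
$$\cT_{(0,R]}(f,f,f)(p)\ge\sum_{N\le R}\Bigg(c\sum_{L\le\frac14\max(P,N)}Y(N,L)-C\eps^{1/a}\sum_{L<2\max(P,N)}Y(N,L)\Bigg).$$
The first inner sum is nonempty, the second has at most three more terms, and $Y(N,2L)\sim Y(N,L)$. So for small $\eps$ the negative part is at most half of the positive part. Keeping only $L=N\le P/4$, where $Y(N,N)=P^{\gamma-s}N^{2\kappa}$, we obtain \eqref{lower}.

We fix such an $\eps$, small enough also that at most half of each rectangle in Corollary \ref{block}(iii) is bad. Choose a continuous $1$-periodic function $\theta:\R\to[-1,1]$ with $\theta(0)=-1$ and $\theta=1$ on $[\eps,1-\eps]$, and set
$$f_*(q)\triangleq\ang q^{-s}\,\theta(|q|^a).$$

\step{Step 2. Proof of (i).}
Since $\cC$ is homogeneous, it suffices to find one open ball on which $\cC[f]\notin L^\infty_s$, and to let $\mathcal O$ be the union of its positive multiples. A strong solution starting in $\mathcal O$ would remain there for a positive time, contrary to the definition.

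\smallskip
\noindent\emph{Case (B).} Let $\|f-f_*\|<\frac12$. Then $f$ satisfies \eqref{class}. It is negative where $|q|^a\in\mathbb N$ and positive where $|q|^a\in\mathbb N+\frac12$, so it has zeros of arbitrarily large modulus. If $\cC[f]$ exists at these zeros, then \eqref{lower} gives $P^s\cC[f](p)\gtrsim\Theta(P)\to\infty$ along them. Hence $\cC[f]\notin L^\infty_s$.

\smallskip
\noindent\emph{Case (C).} Now $b=0$, $2s=6-a\ge1$ and $\gamma=-2\kappa<0$. Fix $p$ with $|p|=\frac32$. By Proposition \ref{shell}, the trilinear forms $\cT_{I_N}(\cdot,\cdot,\cdot)(p)$ are bounded uniformly in $N>C_0P$.

Let $\vartheta(r)\triangleq\max(\sin(\pi\log_2r),0)$. Then $\vartheta(4r)=\vartheta(r)$, and $\vartheta$ is positive on $(\frac14,\frac12)$ and zero on $[\frac12,1]$. Define $g\in L^\infty_s$ by $g(q)\triangleq\one_{|q|\ge1}\ang q^{-s}\vartheta(|q|)$. For $N=4^j$ it vanishes when $|q|\in I_N$, so
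$$\cT_{I_N}(g,g,g)(p)=g(p)\int_{r_1\in I_N}g_2g_3\,d\mu_p,\qquad g(p)>0.$$
Substitute $r_i=Nx_i$ for $i=1,2,3$ in \eqref{radial}. The powers of $N$ cancel because $2s=6-a$, and Fatou's lemma gives
$$\liminf_{j\to\infty}\cT_{I_{4^j}}(g,g,g)(p)\gtrsim\iint_{\substack{1/2<x_1<1\\0<x_2<x_3}}\vartheta(x_2)\vartheta(x_3)\,x_1x_2^{1-s}x_3^{2-a-s}\,dx_1dx_2,$$
where $x_3^a=x_1^a-x_2^a$. The right side is positive. Indeed, since $a>1$, both $x_2$ and $x_3$ lie in $(\frac14,\frac12)$ when $x_1$ is near $\frac12$ and $x_2$ is near $2^{-1/a}x_1$.

By the uniform trilinear bound, the lower limit stays positive when $g$ is replaced by any $f$ in a small ball around $g$. For such $f$, the truncated integrals in \eqref{coll} do not converge at $p$.

\step{Step 3. Proof of (ii).}
By the symmetry $f\mapsto\lambda f(\lambda^2t)$ it suffices to treat $f_0=|f_*|$. Suppose that $f$ is a solution in the sense of (ii). For small $t$, the function $f(t)$ satisfies \eqref{class}.

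If \eqref{conv} holds, we are in case (B). At each zero $p$ of $f_0$ with $|p|\ge4$, the bound \eqref{lower}, Proposition \ref{tri} and trilinearity give
$$P^s\cC[f(t)](p)\ge\big(c-C\|f(t)-f_0\|\big)\Theta(P)\ge\tfrac c2\,\Theta(P)$$
on a time interval independent of $p$. Integrating, we get $\|f(t)\|\gtrsim t\,\Theta(P)$ for arbitrarily large $P$, a contradiction.

If \eqref{conv} fails, fix $p\notin E$ with $|p|\ge4$. For small $t$ we have $f(t,p)>0$. Corollary \ref{block}(iii), the choice of $\eps$, and \eqref{WX} together with $\sqrt{NL}/M\ge1/P$ give
$$\int K|f_1f_2|\,d\mu_p\gtrsim P^{b-1}\sum_{N\ge P}\ \sum_{L\le N/4}N^{\gamma+\kappa-b}L^\kappa=\infty.$$
So the term $ff_1f_2$ does not converge absolutely, again a contradiction.
\end{proof}

\begin{remark}
Case (B) consists of the three scenarios of \cite[Theorem 5.1]{Zhu}, while case (C) is addressed there in a comment. In part (ii), absolute convergence was used only when \eqref{conv} fails. In that range we make no claim about a notion of solution weaker than both of those above, in which $\cC[f(t)]$ converges only conditionally and need not belong to $L^\infty_s$.
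\end{remark}

\section{Auxiliary Results}

This chapter proves Lemma \ref{cancel}. Both sides of that estimate are homogeneous of degree $6-a$ under dilations, so we take $N=1$. From now on $M\triangleq\max(|p|,L)\le1/C_0$. The constraint $r_2\le r_3$ then holds wherever the integrand is nonzero.

By \eqref{mu}, the set where some $p_i$ lies on the line $\R p$ is $\mu_p$-null. Off this set the resonance function is smooth in $(p_1,p_2)$. Its gradient does not vanish there, since at a critical point $p_1,p_2,p_3$ are parallel, and hence parallel to $p$. By the coarea formula we may therefore compute $\mu_p$ in any coordinates.

Put $z=p_2$ and $k=z-p=p_1-p_3$, and define
$$A(k)\triangleq\omega(p+k)-\omega(p),\qquad\phi_\pm(y,k)\triangleq\pm\big(\omega(y\pm k)-\omega(y)\big).$$
Take $y=p_3$ in the first term of the lemma and $y=p_1$ in the second. The integral to be bounded becomes $2\mathcal J$, where
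\begin{equation}\label{J}
\mathcal J\triangleq\iint F(y)\,G(p+k)\,\big[\delta(\phi_+-A)-\delta(\phi_--A)\big]\,dy\,dk.
\end{equation}
We must show that $|\mathcal J|\lesssim L^{5/2}\ell(1/L)$.

\subsection{The Cancellation Estimate: $a>1$}
\ \par
Since $\nabla\omega$ is injective, the gradients of $\phi_\pm-A$ in $k$ and in $y$ are both nonzero for $k\ne0$. So we may integrate first in either variable. On $U\triangleq\{\frac14<|y|<2\}$ define
$$H(y)\triangleq\int G(p+k)\big[\delta(\phi_+-A)-\delta(\phi_--A)\big]\,dk.$$
Then $|\mathcal J|\le\|H\|_{L^1(U)}$. By Cauchy--Schwarz it is enough to prove
\begin{equation}\label{two}
\big|\{y\in U:H(y)\ne0\}\big|\lesssim L/M,\qquad\|H\|_{L^2(U)}\lesssim L^2M^{1/2}.
\end{equation}

\step{Step 1. The support of $H$.}
If $H(y)\ne0$, then $\phi_\pm(y,k)=A(k)$ for one of the signs and some $k$ with $|k+p|\le L$. Both sides are Lipschitz in $k$, so $\phi_\pm(y,-p)=A(-p)+O(L)$. For fixed $|y|$, the left side is a monotone function of the cosine of the angle between $y$ and $p$, with derivative of size $\sim|p|$. That cosine is thus confined to an interval of length $O(\min(1,L/|p|))=O(L/M)$. This proves the first bound in \eqref{two}.

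\step{Step 2. An oscillatory integral.}
Fix $0<m\le2/C_0$. For $\xi=\lambda\sigma$ with $\lambda>0$ and $\sigma\in\mathbb S^2$, set
$$\psi_\pm(y,\xi)\triangleq\frac\lambda m\,\phi_\pm(y,m\sigma)=\int_0^1\xi\cdot\nabla\omega(y\pm\tau m\sigma)\,d\tau.$$
Let $c(y,\xi)$ be supported in $\frac18\le|y|\le4$, with $y$-derivatives of order at most $4$ of size $O(1)$. We claim that the operators
$$S_\pm\chi(\xi)\triangleq\int e^{i\psi_\pm(y,\xi)}c(y,\xi)\chi(y)\,dy$$
are bounded on $L^2(\R^3)$, uniformly in $m$.

Write $\psi_\pm=\xi\cdot\nabla\omega(y)+e_\pm(y,\xi)$. The $y$-derivatives of $e_\pm$ of order at most $5$ are homogeneous of degree one in $\xi$ and are $O(m)$ in $C^1(\mathbb S^2)$. They are therefore Lipschitz in $\xi$ with constant $O(m)$. The Hessian of $\omega$ has eigenvalues $a|y|^{a-2}$ and $a(a-1)|y|^{a-2}$, which are $\sim1$.

Hence, if $C_0$ is large, the phase $\psi_\pm(\cdot,\xi)-\psi_\pm(\cdot,\xi')$ has gradient of size $\gtrsim|\xi-\xi'|$, and its derivatives of order at most $5$ are $O(|\xi-\xi'|)$. Four integrations by parts bound the kernel of $S_\pm S_\pm^*$ by $O(\ang{\xi-\xi'}^{-4})$. Schur's test proves the claim.

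\step{Step 3. The $L^2$ norm of $H$.}
For real $\chi\in C_c^\infty(U)$, $k\neq0$ and $t\in\R$, let
$$D(k,t)\triangleq\int\chi(y)\big[\delta(\phi_+(y,k)-t)-\delta(\phi_-(y,k)-t)\big]\,dy.$$
This is smooth and compactly supported in $t$. Fourier inversion gives
$$\sup_t|D(m\sigma,t)|\le\frac1{\pi m}\int_0^\infty\left|\int\chi(y)\big(e^{i\psi_+(y,\lambda\sigma)}-e^{i\psi_-(y,\lambda\sigma)}\big)\,dy\right|d\lambda.$$
The function $\psi_+-\psi_-$ and its $y$-derivatives are $O(m\lambda)$. So we can write
$$e^{i\psi_+}-e^{i\psi_-}=\min(1,m\lambda)\,\big(c_+e^{i\psi_+}+c_-e^{i\psi_-}\big),$$
where $c_\pm$ and their $y$-derivatives are bounded. Explicitly, $c_\pm=\pm1$ if $m\lambda\ge1$, and otherwise $c_+=0$ and $c_-=(e^{i(\psi_+-\psi_-)}-1)/(m\lambda)$. After multiplication by a fixed cutoff equal to $1$ on $U$, these are amplitudes as in Step 2.

Since $\int_0^\infty\min(1,m\lambda)^2\lambda^{-2}d\lambda=2m$, Cauchy--Schwarz in $\lambda$ yields
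$$\int_{\mathbb S^2}\sup_t|D(m\sigma,t)|^2d\sigma\lesssim\frac1m\sum_\pm\int_{\mathbb S^2}\int_0^\infty|S_\pm\chi(\lambda\sigma)|^2\lambda^2\,d\lambda\,d\sigma\lesssim\frac{\|\chi\|_{L^2}^2}m.$$
On the ball $|k+p|\le L$, the radius $m=|k|$ stays in a subinterval of $[0,2M]$ of length at most $2L$. Integrating the last bound against $m^2dm$ over this interval, we obtain
$$\left|\int\chi H\,dy\right|\le\int_{|k+p|\le L}|D(k,A(k))|\,dk\lesssim L^{3/2}(LM)^{1/2}\|\chi\|_{L^2}.$$
By duality this is the second bound in \eqref{two}. \qed

\subsection{The Cancellation Estimate: $a=1$}
\ \par
The Hessian of $\omega$ is now degenerate, but \eqref{J} can be computed explicitly.

\step{Step 1. Parabolic coordinates.}
Rotate so that $p=(0,0,r_0)$, and write
$$y=\alpha\Big(u,\frac{|u|^2-1}2\Big),\qquad z=\alpha'\Big(v,\frac{|v|^2-1}2\Big),\qquad\alpha,\alpha'>0,\quad u,v\in\R^2.$$
Then $|y|=\frac\alpha2(1+|u|^2)$ and $dy=\alpha|y|\,d\alpha\,du$, and similarly for $z$. Moreover,
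$$r_0|y|-p\cdot y=r_0\alpha,\qquad r_0|z|-p\cdot z=r_0\alpha',\qquad|y||z|-y\cdot z=\tfrac12\alpha\alpha'|u-v|^2.$$
Since $A=|z|-r_0$ and $k=z-p$, these identities give
$$(|y|\pm A)^2-|y\pm k|^2=\pm\alpha\alpha'\big(|u-v|^2-t_\pm\big),\qquad t_\pm\triangleq2r_0\Big(\frac1{\alpha'}\pm\frac1\alpha\Big).$$
Therefore
$$\delta(\phi_\pm-A)\,dy\,dz=2(|y|\pm A)\,|y||z|\,\delta\big(|u-v|^2-t_\pm\big)\,du\,dv\,d\alpha\,d\alpha'.$$
Replacing the factor $|y|\pm A$ by $|y|$ changes this measure by a relative error $O(M)$. By \eqref{radial}, the region $\{r_1\sim1,\ r_2\le L\}$ has $\mu_p$-mass $O(L^3/M)$. Thus
$$\mathcal J=2\int|y|^2F(y)\,|z|G(z)\,\big[\delta(|u-v|^2-t_+)-\delta(|u-v|^2-t_-)\big]\,du\,dv\,d\alpha\,d\alpha'+O(L^3).$$

\step{Step 2. Circular means.}
For fixed $\alpha,\alpha'$, the bracket is a convolution kernel on $\R^2$. The Fourier transform of $\delta(|u|^2-t)$ is $\pi J_0(\sqrt t\,|\xi|)$ for $t>0$, and $0$ for $t<0$. The Bessel function $J_0$ satisfies the classical bounds $|J_0|\le1$ and $|J_0(x)|+|J_0'(x)|\lesssim x^{-1/2}$ for $x>0$. Hence, for $\eta>0$,
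$$|J_0((1+\eta)x)-J_0(x)|\lesssim x^{-1/2}\min(1,\eta x)\le\eta^{1/2}.$$
If $\alpha'\le\alpha/2$, then $t_->0$ and $\sqrt{t_+/t_-}=1+O(\alpha'/\alpha)$. For $\alpha'>\alpha/2$ we use only $|J_0|\le1$. By Plancherel's theorem, the convolution has norm $\lesssim\min(1,\sqrt{\alpha'/\alpha})$ on $L^2(\R^2)$.

On the support of $F$ we have $\alpha\le2$ and $|u|^2\le2/\alpha$. On that of $G$ we have $\alpha'\le2L$ and $|v|^2\le2L/\alpha'$. Consequently
$$\big\||y|^2F\big\|_{L^2(du)}\lesssim\alpha^{-1/2},\qquad\big\||z|G\big\|_{L^2(dv)}\lesssim L^{3/2}(\alpha')^{-1/2}.$$
We conclude that
$$|\mathcal J|\lesssim L^3+L^{3/2}\int_0^{2L}\!\!\int_0^2\min\Big(\frac1{\sqrt{\alpha\alpha'}},\frac1\alpha\Big)\,d\alpha\,d\alpha'\lesssim L^{5/2}\log\frac1L,$$
since the inner integral equals $2+\log(2/\alpha')$. This proves Lemma \ref{cancel}. \qed

\end{document}
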